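\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniqueness for the homogeneous Boltzmann-Fermi-Dirac equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Boltzmann-Fermi-Dirac equation describes a gas subject to Pauli's exclusion principle. For large data, uniqueness of its solutions has been known only under an angular cutoff. We remove the cutoff in the spatially homogeneous case, for hard, Maxwellian and moderately soft inverse power laws. Every initial datum with finite mass, finite energy and positive entropy generates exactly one solution satisfying the energy and entropy inequalities, and this solution depends continuously on the datum. Uniqueness also holds for the indicator function of a bounded set of finite perimeter. The proof uses a total variation cost which is made quadratic below a suitable threshold.
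\end{abstract}

\section*{Introduction}

The kinetic theory of fermions goes back to Nordheim \cite{No} and to Uehling and Uhlenbeck \cite{UU}, who modified the Boltzmann equation by forbidding collisions that lead to an occupied velocity. Dolbeault \cite{Do} solved the Cauchy problem for integrable kernels. In the spatially homogeneous case with Grad's angular cutoff, Lu \cite{Lu01} and Lu and Wennberg \cite{LW} proved uniqueness and stability for hard potentials and data of finite mass and energy. See \cite{AP} for a recent extension, and \cite{BL,JW} for rates of convergence to equilibrium.

Long range forces produce kernels with a non-integrable angular singularity. For such kernels, weak solutions have been constructed in several situations \cite{Al,Lu08,LL}, but we know of no uniqueness result for large data, even smooth. For the classical equation without cutoff, uniqueness is obtained from transport distances \cite{Ta,FM,Hey} or from Sobolev regularity \cite{DM,DGJ}. For fermions, the collision rates depend on point values of the density, which a transport distance does not control, and natural data are merely bounded.

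We prove here that the homogeneous equation without cutoff is well posed for all forces decaying like an inverse power $s>3$ of the distance. We require no regularity, no smallness and no moment beyond the energy, and the density may reach the Pauli bound. An additional assumption is needed only when the initial entropy vanishes.

We compare two densities $f,g$ by setting $h=f-g$ and $\rho=f+g+e^{-|v|}$, and by integrating the cost
\begin{equation}\label{cost}
\Phi_\e=\max_{|\psi|\le1}\Big[\psi h+\frac\e2(1-\psi^2)\rho\Big]
=\begin{cases}|h|&\text{if }|h|\ge\e\rho,\\[3pt]
\dfrac{h^2}{2\e\rho}+\dfrac{\e\rho}2&\text{otherwise.}\end{cases}
\end{equation}
The maximizer $\psi$ is $h/(\e\rho)$ truncated at $\pm1$. When $\e=0$, this is the total variation. Jumps performed at common rates do not increase it, but the mismatch between the rates of the two solutions involves derivatives that we cannot bound. When $\e>0$, the common jumps dissipate a Dirichlet form of $\psi$, which absorbs the mismatch. If $Y$ is the distance between the solutions, the remainder is of order $(\e+Y)^2/\e$ times a fractional Fisher information, which is integrable in time. We then take $\e$ proportional to $Y$.

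The sign structure behind this computation is that of the basic coupling of exclusion processes \cite{Li}. Truncating a cost so that common jumps pay for unmatched ones is a device used for structured equations by Fournier and Perthame \cite{FP}. Regularizations of the absolute value are classical in uniqueness proofs \cite{YW,BGM}. For hard potentials we work with two weights at once, as Mischler and Wennberg \cite{MW} do for the classical equation with cutoff.

Section~\ref{s1} states the main result. Section~\ref{s2} contains two inequalities on grazing collisions, and Section~\ref{s3} gives bounds on a single solution. Two solutions are compared in Section~\ref{s4}, and data of zero entropy are treated in Section~\ref{s5}. Existence is proved in the appendix.

\section{The Boltzmann-Fermi-Dirac equation}\label{s1}

We scale the quantum parameter to $1$. The unknown $f_t(v)\in[0,1]$, with $t\ge0$ and $v\in\R^3$, solves
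\begin{equation}\label{bfd}
\partial_tf=\int_{\R^3}\!\int_{\mathbb S^2}B\,R(f)\dd\sigma\dd v_*,\qquad R(f)=\Pi'-\Pi,
\end{equation}
where $\Pi=ff_*(1-f')(1-f'_*)$ and $\Pi'=f'f'_*(1-f)(1-f_*)$. Here $f,f_*,f',f'_*$ are the values of $f$ at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. By symmetry, we may suppose that $B=0$ for $\theta>\pi/2$. We assume that, for some $b_1\ge b_0>0$ and all $\theta\in(0,\pi/2]$,
\begin{equation}\label{H}
B=|v-v_*|^\gamma b(\theta),\qquad b_0\le\theta^{2+\nu}b(\theta)\le b_1,\qquad 0<\nu<1,\qquad 0\le\gamma+\nu\le1 .
\end{equation}
In particular $|\gamma|<1$. An inverse power force of exponent $s$ gives $\gamma=\frac{s-5}{s-1}$ and $\nu=\frac2{s-1}$, so that \eqref{H} holds for every $s>3$.

The measure ${\rm d}\Lambda=B\dd\sigma\dd v_*\dd v$ is invariant under the reversal $(v,v_*,\sigma)\mapsto(v',v'_*,\frac{v-v_*}{|v-v_*|})$ and under the exchange $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$. If $X$ is a function of $(v,v_*,\sigma)$, we write $X'$ and $X_*$ for its compositions with these two maps, and we set $\delta X=X'-X$. Both maps preserve $\theta$ and the jump length
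\[
r=|v'-v|=|v'_*-v_*|=|v-v_*|\sin(\theta/2).
\]
Hence, on any region defined in terms of $r$ and $\theta$, and whenever the integrals converge,
\begin{equation}\label{ipp}
\int X_1\,\delta X_2\dd\Lambda=-\frac12\int\delta X_1\,\delta X_2\dd\Lambda=\int X_2\,\delta X_1\dd\Lambda .
\end{equation}

We put $\jb v=(1+|v|^2)^{1/2}$ and $m_p(f)=\int\jb v^p|f|\dd v$. We call $f$ \emph{admissible} if $0\le f\le1$ and $m_2(f)<\infty$. The entropy and its production are
\[
S(f)=-\int\big[f\log f+(1-f)\log(1-f)\big]\dd v,\qquad D(f)=\frac14\int(\Pi'-\Pi)\log\frac{\Pi'}\Pi\dd\Lambda .
\]
We have $S(f)>0$ unless $f$ is an indicator function.

\begin{definition}
A solution of \eqref{bfd} is a measurable family $(f_t)_{t\ge0}$ of admissible functions such that, for all $t\ge0$ and all bounded Lipschitz functions $\vp$,
\begin{gather*}
m_2(f_t)\le m_2(f_0),\qquad S(f_t)\ge S(f_0)+\int_0^tD(f_s)\dd s,\\
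\int\vp f_t\dd v=\int\vp f_0\dd v+\int_0^t\!\!\int\Pi(f_s)\,\delta\vp\dd\Lambda\dd s .
\end{gather*}
\end{definition}

The last integral converges absolutely, see \eqref{rate} below.

\begin{theorem}\label{main}
Assume \eqref{H}.

(i) Every admissible $f_0$ is the initial datum of a solution. All solutions conserve mass, momentum and energy.

(ii) If $S(f_0)>0$, the solution $f$ is unique. If moreover $g^j$ are solutions with $m_2(g^j_0-f_0)\to0$, then $\sup_{t\le T}m_2(g_t^j-f_t)\to0$ for every $T>0$.

(iii) Let $K,T\ge1$. There is a constant $C=C(B,K,T)$ with the following property. If $f,g$ are solutions whose initial data satisfy $m_2\le K$ and $S\ge1/K$, then for $t\le T$,
\begin{align*}
m_1(f_t-g_t)&\le C\,m_1(f_0-g_0)\qquad\text{if }\gamma\le0,\\
m_2(f_t-g_t)&\le C\,m_2(f_0-g_0)\qquad\text{if }\gamma>0\text{ and }m_3(f_0),m_3(g_0)\le K .
\end{align*}
\end{theorem}

Indicator functions of bounded sets of finite perimeter are covered by Theorem~\ref{sat}. We do not prove uniqueness for indicator functions of arbitrary sets, and we do not treat exponents $s\le3$.

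From now on \eqref{H} is assumed. Unless otherwise stated, the positive constants $c,C$ depend only on $B,K,T$. We set $B_n=B\ind{\theta\ge1/n}$ and denote by $\Lambda_n$ the corresponding measure.

\section{Grazing collisions}\label{s2}

Since $\nu<1$, we have $\int Br\dd\sigma\le C|v-v_*|^{1+\gamma}$ and $\int B(r\wedge1)\dd\sigma\le C|v-v_*|^{\gamma+\nu}$. We recall two changes of variables, see \cite{ADVW,LW}: for $F\ge0$,
\begin{equation}\label{cv}
\iint F(v',\theta)\dd\sigma\dd v=\iint\frac{F(v,\theta)}{\cos^3\frac\theta2}\dd\sigma\dd v,\qquad
\iint F(v',\theta)\dd\sigma\dd v_*=\iint\frac{F(v_*,\theta)}{\sin^3\frac\theta2}\dd\sigma\dd v_* .
\end{equation}
As $|v'-v_*|=|v-v_*|\cos(\theta/2)$, the first one gives, for $F=F(v)\ge0$,
\begin{equation}\label{rate}
\begin{aligned}
\iint B\,(r\wedge1)(F+F')\dd\sigma\dd v&\le C\jb{v_*}m_1(F),\\
\iint B\,r\,(F+F')\dd\sigma\dd v&\le C\jb{v_*}^{1+\gamma}m_{1+\gamma}(F).
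\end{aligned}
\end{equation}
It also gives the cancellation lemma of \cite{ADVW}: for $F$ of any sign, uniformly in $n$,
\begin{equation}\label{canc}
\Big|\iint B_n\,\delta F\dd\sigma\dd v\Big|\le C\int|v-v_*|^\gamma|F|\dd v .
\end{equation}
These bounds remain true when $v$ and $v_*$ are exchanged. If $0\le F\le3$ and $0\le p\le2$, then
\begin{equation}\label{sing}
\int|v-z|^\gamma\jb v^pF\dd v\le C\jb zm_{p+1}(F)+C\ind{\gamma<0}\jb z^p .
\end{equation}

We now freeze the collision partner at $v_*=z$ and define
\[
\cE_z(\phi)=\iint B\,|\delta\phi|^2\dd\sigma\dd v,\qquad \cE_z^+(\phi)=\cE_z(\phi)+\int|v-z|^\gamma|\phi|^2\dd v .
\]
The next two lemmas are variants of known bounds on the classical operator \cite{ADVW,AMUXY,GS,He}. We need them for a single partner and with a precise dependence on $z$, so we include proofs. The first one compares one partner with an average of partners.

\begin{lemma}\label{comp}
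(a) If $\phi$ vanishes outside the ball of center $x$ and radius $L$, then
\[
\cE_z(\phi)\le C_L\jb{x-z}^{\gamma+\nu}\|\phi\|_{H^{\nu/2}}^2 .
\]

(b) Let $\chi$ be admissible, with $m_2(\chi)\le K$ and $m_0(\chi)\ge1/K$. Set
\[
\cN(\phi)=\int\chi(y)\cE_y(\phi)\dd y+m_1(\phi^2).
\]
Then $\cE_z(\phi)\le C\jb z\cN(\phi)$ for all $z$, and $\|\zeta\phi\|^2_{H^{\nu/2}}\le C_\zeta\,\cN(\phi)$ for all $\zeta\in C_c^\infty(\R^3)$.
\end{lemma}

\begin{proof}
(a) Averaging over the ball with diameter $[v,v']$, we get, for $k=1,2$,
\begin{equation}\label{mid}
|\delta\phi|^k\le\frac C{r^3}\int_{|y|\le r}\big(|\phi(v+y)-\phi(v)|^k+|\phi(v'+y)-\phi(v')|^k\big)\dd y .
\end{equation}
Moreover $\int Br^{-3}\ind{r\ge|y|}\dd\sigma\le C|v-z|^{\gamma+\nu}|y|^{-3-\nu}$, and the term in $v'$ is handled in the same way after using \eqref{cv}. Since $\delta\phi=0$ unless $|v-z|\le C_L\jb{x-z}$, we conclude by Gagliardo's formula for the $H^{\nu/2}$ norm.

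(b) Fix $\eta\le1/2$ such that balls of radius $2\eta$ have volume at most $1/(4K)$. Let $\sum_j\zeta_j^2=1$ be a smooth periodic partition of unity with supports in balls of radius $\eta$. We have
\[
\sum_j(\delta(\zeta_j\phi))^2=(\delta\phi)^2+\phi\phi'\sum_j(\delta\zeta_j)^2,\qquad\sum_j(\delta\zeta_j)^2\le C(r\wedge1).
\]
By \eqref{rate}, $\sum_j\cE_z(\zeta_j\phi)$ and $\cE_z(\phi)$ differ by at most $C\jb zm_1(\phi^2)$, and $\sum_j\cN(\zeta_j\phi)\le C\cN(\phi)$. We may thus suppose that $\phi$ is supported in a ball of center $x$ and radius $\eta$.

Let $\cE^0_z$ be the form $\cE_z$ without the factor $|v-z|^\gamma$. By the support condition,
\begin{equation}\label{far}
c\,|x-z|^\gamma\cE^0_z(\phi)\le\cE_z(\phi)\le C|x-z|^\gamma\cE_z^0(\phi)\qquad\text{if }|x-z|\ge2\eta .
\end{equation}
With $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $\theta$ the angle between $\xi$ and $\sigma$, Bobylev's identity gives, see \cite{ADVW},
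\begin{equation}\label{bob}
\cE_z^0(\phi)=(2\pi)^{-3}\iint b(\theta)\,\big|e^{iz\cdot\xi^-}\hat\phi(\xi)-\hat\phi(\xi^+)\big|^2\dd\sigma\dd\xi .
\end{equation}
The function $\chi_x(y)=\chi(y)\ind{|y|\le2K,\,|y-x|\ge2\eta}$ has mass at least $1/(2K)$. It is bounded by $1$ and supported in a fixed ball, so that $\hat\chi_x(0)-|\hat\chi_x(\xi)|\ge c(|\xi|^2\wedge1)$ by \cite[Lemma 3]{ADVW}. Expanding the square in \eqref{bob}, we find
\begin{equation}\label{coer}
\int\chi_x(y)\cE_y^0(\phi)\dd y\ge c\iint b(\theta)\big(|\xi|^2\theta^2\wedge1\big)|\hat\phi(\xi)|^2\dd\sigma\dd\xi\ge c\int_{|\xi|\ge1}|\xi|^\nu|\hat\phi|^2\dd\xi .
\end{equation}
On the support of $\chi_x$, the distance $|x-y|$ is comparable to $\jb x$. Therefore \eqref{far} and \eqref{coer} yield
\[
\|\phi\|^2_{H^{\nu/2}}+\int\chi_x(y)\cE^0_y(\phi)\dd y\le C\jb x^{-\gamma}\cN(\phi),
\]
which proves the second claim.

By \eqref{bob} and $|\xi^-|\le\theta|\xi|$, we have $\cE_z^0(\phi)\le2\cE_y^0(\phi)+C|z-y|^\nu\|\phi\|_{H^{\nu/2}}^2$. Averaging against $\chi_x$ gives $\cE^0_z(\phi)\le C\jb z^\nu\jb x^{-\gamma}\cN(\phi)$. If $|x|\ge2|z|+1$, the first claim follows from \eqref{far}. Otherwise $\jb x\le C\jb z$, and (a) gives $\cE_z(\phi)\le C\jb z^{\gamma+\nu}\jb x^{-\gamma}\cN(\phi)\le C\jb z\cN(\phi)$.
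\end{proof}

Collisions with a frozen partner are not reversible, but they satisfy a sector condition. As in \cite{He}, we split each jump into a rotation and a dilation.

\begin{lemma}\label{sector}
For $v_*=z$ and all $n$, we have $\big|\iint B_n\,\phi_1\,\delta\phi_2\dd\sigma\dd v\big|\le C\,\cE_z^+(\phi_1)^{1/2}\cE_z^+(\phi_2)^{1/2}$.
\end{lemma}

\begin{proof}
By translation we take $z=0$. Put $\lambda=\cos(\theta/2)$, $\alpha=(3+\gamma)/2$ and ${\rm d}\beta=2\pi b(\theta)\sin\theta\dd\theta$. The vector $v'$ has length $\lambda|v|$ and makes the angle $\theta/2$ with $v$. We decompose $L^2(|v|^\gamma{\rm d}v)$ by spherical harmonics of degree $l$ and by the Mellin transform in $|v|$, with dual variable $\tau\in\R$. The average of $\phi(v')$ over the azimuth then acts as multiplication by $\lambda^{-\alpha+i\tau}P_l(\lambda)$, where $P_l$ is the Legendre polynomial. Recall that $|P_l|\le1$, and set
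\[
q(l,\tau)=\int\big[1-P_l(\lambda)\cos(\tau\log\lambda)\big]\dd\beta .
\]
The multiplier of $\cE_0$ is $\int[1+\lambda^{-2\alpha}-2\lambda^{-\alpha}P_l(\lambda)\cos(\tau\log\lambda)]\dd\beta\ge2q$. Since $|\log\lambda|$ is comparable to $\theta^2$, the multiplier of the bilinear form in the statement satisfies
\[
\Big|\int_{\theta\ge1/n}\big[\lambda^{-\alpha+i\tau}P_l(\lambda)-1\big]\dd\beta\Big|\le C+q+\int|\sin(\tau\log\lambda)|\dd\beta\le C+q+C|\tau|^{\nu/2}.
\]
For $|\tau|\ge1$, we have $q\ge c\int_{\theta^2|\tau|\le1}\tau^2\theta^4\dd\beta\ge c|\tau|^{\nu/2}$. The last multiplier is therefore bounded by $C(1+q)$, and the Cauchy-Schwarz inequality ends the proof.
\end{proof}

\section{Moments and entropy}\label{s3}

We shall mostly consider solutions such that
\begin{equation}\label{ND}
m_2(f_0)\le K,\qquad S(f_t)\ge1/K\quad\text{for all }t\le T .
\end{equation}
Let $\chi=f(1-f)$. By H\"older's inequality, $S(f)\le C\int\chi^{4/5}\dd v\le C(m_0(\chi)m_2(f))^{2/5}$. Hence \eqref{ND} implies
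\begin{equation}\label{ND2}
m_0(\chi_t)\ge c\quad\text{for }t\le T,\qquad\int_0^TD(f_t)\dd t\le C .
\end{equation}
Thus Lemma~\ref{comp} applies to $\chi_t$, and we call $\cN_t$ the corresponding form. In Sections~\ref{s3} and~\ref{s4}, the entropy inequality is used only through \eqref{ND2}. The results therefore apply from any initial time after which $S(f_t)$ is bounded below.

The first lemma adapts Povzner type arguments from \cite{MW,Lu99,Lu01}.

\begin{lemma}\label{mom}
Every solution conserves mass, momentum and energy. For $p>2$ and $s\le t\le T$, it satisfies $m_p(f_t)\le C_p\,m_p(f_s)$, where $C_p$ depends only on $p,T,m_2(f_0),\gamma,\nu,b_1$. If $\gamma>0$ and \eqref{ND} holds, then $m_3(f_t)\le Ct^{-1/\gamma}$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Conservation of mass and momentum follows from \eqref{rate} by dominated convergence. Put $x=\jb v^2$, $y=\jb{v_*}^2$ and $\alpha=\sin^2(\theta/2)$. Then
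\[
x'=x+\alpha(y-x)+\omega,\qquad y'=x+y-x',\qquad|\omega|\le\theta|v\times v_*|,
\]
and $\int B|\omega|\dd\sigma\le Cxy$. Let $F$ be Lipschitz on $[1,\infty)$ and constant near infinity. Writing $F(x')+F(y')-F(x)-F(y)=\Delta+E$, where $\Delta$ is the value for $\omega=0$, we have
\begin{equation}\label{pov}
\frac{\rm d}{{\rm d}t}\int F(x)f\dd v=\frac12\int\Pi\,(\Delta+E)\dd\Lambda,
\end{equation}
with
\[
\Delta=-\int_0^{\alpha|x-y|}\!\!\int_0^{(1-\alpha)|x-y|}\ddot F(x\wedge y+a_1+a_2)\dd a_1\dd a_2,\qquad|E|\le|\omega|\mathop{\rm osc}_{[1,x+y]}\dot F .
\]
Here dots denote derivatives. For $F=x\wedge N$, concavity gives $\Delta\ge0$, while $|E|\le|\omega|\ind{x+y>N}$. Letting $N\to\infty$, we get $m_2(f_t)\ge m_2(f_0)$, so that the energy is conserved.

Consequently \eqref{pov} extends to functions that are affine near infinity. We take $F(x)=\frac p2\int_0^x(a\wedge N)^{p/2-1}\dd a$. If $p<2$, then $\Delta\ge0$ and $\int\Pi|E|\dd\Lambda\le C$. If $p>2$, then $\Delta\le0$ and the oscillation of $\dot F$ is at most $C_p(F(x)/x+F(y)/y)$, whence $\int\Pi|E|\dd\Lambda\le C_p\int Ff\dd v$. Gronwall's lemma gives the propagation of moments.

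Suppose now that $\gamma>0$ and that \eqref{ND} holds. Choose $L$ such that $\int_{|v_*|\le L}f_*\dd v_*\ge c$, and consider the region $\mathcal O=\{|v_*|\le L,\ \pi/4\le\theta\le\pi/2\}$. For large $|v|$, both $|v'|$ and $|v_*'|$ exceed $|v|/4$ on $\mathcal O$. By \eqref{cv}, this gives $\iint_{\mathcal O}(f'+f_*')\dd\sigma\dd v_*\le C|v|^{-2}$, and so
\[
\iint_{\mathcal O}Bf_*(1-f')(1-f'_*)\dd\sigma\dd v_*\ge c\jb v^\gamma\qquad\text{for }|v|\ge C .
\]
For $p\in(0,3]\setminus\{2\}$, we have $|\Delta|\ge c_p\jb v^p$ on $\mathcal O$ when $2y\le x\le N$. Since $\Delta$ has a sign, integrating \eqref{pov} in time and letting $N\to\infty$ gives
\[
\int_s^Tm_{p+\gamma}(f_t)\dd t\le C_p\,m_{p\vee2}(f_s).
\]
Starting from $p=2-\gamma/2$ and iterating, we see that $m_3(f_s)<\infty$ for all $s>0$. Set $I(s)=\int_s^Tm_{3+\gamma}(f_t)\dd t$. As $I(s)\le Cm_3(f_s)$ and $m_3^{1+\gamma}\le Cm_{3+\gamma}$, we have $\dot I\le-cI^{1+\gamma}$, whence $I(s)\le Cs^{-1/\gamma}$. By propagation of the third moment, $m_3(f_t)^{1+\gamma}\le Ct^{-1}I(t/2)\le Ct^{-(1+\gamma)/\gamma}$.
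\end{proof}

For the next lemma, we introduce $M=f(1-f')$ and $A=(M+M')/2$. Since $\Pi=MM_*$ and $\delta M=\delta f$, we have
\begin{equation}\label{RA}
R(f)=A_*\,\delta f+A\,\delta f_*,\qquad\max(\chi,|\delta f|)\le2A\le f+f' .
\end{equation}

\begin{lemma}\label{fish}
Let $f$ be a solution satisfying \eqref{ND}.

(a) We have $f\in L^2(0,T;H^{\nu/2}_{\rm loc})$ and $\partial_tf\in L^2(0,T;H^{-\nu/2}_{\rm loc})$. For compactly supported $\vp\in H^{\nu/2}$,
\[
\langle\partial_tf,\vp\rangle=-\frac12\int R(f)\,\delta\vp\dd\Lambda,
\]
and this integral converges absolutely.

(b) Let $J_p^f(t)=\cN_t\big(\sqrt{\jb v^pf_t}\,\big)$. Then $\int_0^T(J_0^f+J_1^f)\dd t\le C$. If $m_3(f_0)\le K$, then $\int_0^TJ_2^f\dd t\le C$. If $\gamma>0$, then $\int_0^Tt^{1/\gamma}J_2^f\dd t\le C$.
\end{lemma}

Point (a) implies that $t\mapsto f_t$ is continuous in $L^2_{\rm loc}$, and hence for the norm $m_2$ by the conservation laws. It also justifies the chain rule for $\int\Psi(v,f_t,g_t)\dd v$, when $f,g$ satisfy \eqref{ND} and $\Psi$ is compactly supported in $v$, with Lipschitz derivatives in $(f,g)$. Indeed, when a mollification in time is removed, the time derivatives of $f,g$ converge strongly in $L^2H^{-\nu/2}_{\rm loc}$ and the derivatives of $\Psi$ converge weakly in $L^2H^{\nu/2}$.

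\begin{proof}
(a) We have $D(f)\ge\int(\delta\sqrt\Pi)^2\dd\Lambda$ and $\Pi+\Pi'\le2A_*$. Therefore
\begin{equation}\label{RD}
\int|R(f)\,\delta\vp|\dd\Lambda\le2D(f)^{1/2}\Big(\int A_*(\delta\vp)^2\dd\Lambda\Big)^{1/2},
\end{equation}
and the same holds for $\Lambda_n$. With $G=f^2/2-f^3/3$, one checks that $A\,\delta f=\delta G+(\delta f)^3/3$. By \eqref{RA},
\[
R(f)\,\delta f\ge\tfrac13A_*(\delta f)^2+\delta G\,\delta f_* .
\]
The integral of the last term against $\Lambda_n$ is bounded uniformly in $n$, by \eqref{ipp}, \eqref{canc} and \eqref{sing}. Using \eqref{RD} with $\vp=f$ and letting $n\to\infty$, we obtain
\begin{equation}\label{Hs}
\int\chi_*(\delta f)^2\dd\Lambda\le2\int A_*(\delta f)^2\dd\Lambda\le C(1+D(f)).
\end{equation}
The regularity of $f$ follows from Lemma~\ref{comp}(b). The other claims follow by density from \eqref{RD} and Lemma~\ref{comp}(a), because $\int A_*(\delta\vp)^2\dd\Lambda\le\int f(z)\cE_z(\vp)\dd z$.

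(b) For $\kappa\in(0,1)$, put $\ell=\log(f+\kappa)$ and $G_\kappa=\int_0^f\frac{a(1-a)}{a+\kappa}\dd a\in[0,f]$. Then
\[
\delta G_\kappa-M\,\delta\ell=\int_f^{f'}\frac{(a-f)(1-a)+f(f'-a)}{a+\kappa}\dd a\ge\frac1{27}\big(\delta\sqrt{f+\kappa}\big)^2 .
\]
Indeed, the numerator has the sign of $\delta f$, and its modulus is at least $|\delta f|/9$ on the middle third of the interval. Let $p\in\{0,1,2\}$ and $w=\jb v^p$. Let $W=w\,\zeta(v/N)$, where $\zeta\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. Writing $\delta(W\ell)=W'\delta\ell+\ell\,\delta W$, we get
\[
\Pi\,\delta(W\ell)+\tfrac1{27}M_*W'\big(\delta\sqrt{f+\kappa}\big)^2\le M_*\,\delta(WG_\kappa)+2\tilde ff_*|\delta W|,\qquad\tilde f=f(1+|\log f|).
\]
We integrate against $\Lambda_n$. By \eqref{ipp}, the first term on the right gives $\int WG_\kappa\,\delta f_*\dd\Lambda_n$, which is at most $Cm_{p+1}(f)$ by \eqref{canc} and \eqref{sing}. The second term obeys the same bound. This is because $|\delta W|\le Cr(\jb v+\jb{v_*})^{(p-1)_+}$, because $\gamma<1$, and because $m_k(\tilde f)\le C_{k,l}\,m_l(f)$ for $k<l$.

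We apply the chain rule to $\int W\int_0^f\log(a+\kappa)\dd a\dd v$, whose modulus is at most $2m_p(\tilde f)$. Letting $n\to\infty$, $\kappa\to0$ and $N\to\infty$, we find by Fatou's lemma
\begin{equation}\label{Jp}
\int_s^t\!\!\int M_*w'\big(\delta\sqrt f\big)^2\dd\Lambda\dd\tau\le C\sup_{[s,t]}m_{p+1/2}(f)+C\int_s^tm_{p+1}(f_\tau)\dd\tau .
\end{equation}
By reversal, $M_*w'$ can be replaced by $(M_*w'+M'_*w)/2\ge\chi_*(w\wedge w')/2$. Moreover
\[
\big(\delta\sqrt{wf}\big)^2\le2(w\wedge w')\big(\delta\sqrt f\big)^2+2(f+f')|\delta w|,
\]
and $\int f_*(f+f')|\delta w|\dd\Lambda\le Cm_{p+1}(f)$ by \eqref{cv}. Hence the right-hand side of \eqref{Jp} also bounds $\int_s^tJ_p^f\dd\tau$, which gives the first two claims. If $\gamma>0$, Lemma~\ref{mom} and $m_{5/2}^2\le m_2m_3$ give $t^{1/\gamma}\int_{t/2}^tJ^f_2\dd\tau\le C(t^{1/(2\gamma)}+t)$. It remains to sum over $t=2^{-k}T$.
\end{proof}

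\section{The truncated cost}\label{s4}

Let $f,g$ be two solutions satisfying \eqref{ND}, and let $h,\rho,\psi,\Phi_\e$ be as in \eqref{cost}. We set $\mu=(f+g)/2$ and, for $k=f$ or $k=g$,
\[
a^k=(1-\mu')\,k_*(1-k_*')+\mu'\,k'_*(1-k_*).
\]
From $\Pi=MM_*$ and $f(1-f')-g(1-g')=h(1-\mu')-\mu h'$, we deduce
\begin{equation}\label{split}
R(f)-R(g)=\delta(a^fh)+\delta(a^g_*h_*)=\delta(a^gh)+\delta(a^f_*h_*).
\end{equation}
Here $a^f$ is the jump rate of a discrepancy when both systems use the partners of $f$, and $\delta(a_*^gh_*)$ accounts for the mismatch between the partners. Both $a^k$ and $(a^k)'$ are convex combinations of $k_*(1-k'_*)$ and $k'_*(1-k_*)$. Hence
\begin{equation}\label{ak}
0\le a^k\le k_*+\mu'k'_*,\qquad|a^k-k_*(1-k_*)|\le|\delta k_*|,\qquad|(a^k)'-k_*(1-k_*)|\le|\delta k_*| .
\end{equation}
We define
\[
Y_p=m_p(h),\qquad\cC_{p,\e}=\int\jb v^p\Phi_\e\dd v,\qquad H_p=J_p^f+J_p^g+m_{p+1}(\rho)\big(J_0^f+J_0^g\big).
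\]
Note that $H_p\ge c\,m_{p+1}(\rho)\ge c$.

\begin{proposition}\label{key}
Let $p=1$, or let $p=2$ and $\gamma>0$. For all $\e>0$, on every compact subinterval of $[0,T]$ where $H_p$ is integrable, $\cC_{p,\e}$ is absolutely continuous and
\[
\frac{\rm d}{{\rm d}t}\cC_{p,\e}\le C\,\frac{(\e+Y_1)^2}\e\,H_p+C\ind{p=1}Y_{1+\gamma}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the dissipation.} Let $w=\jb v^p$ and $\chi=f(1-f)$. We introduce
\[
\bu^0=\big(\sqrt f,\sqrt g,e^{-|v|/2}\big),\quad\bu=\sqrt w\,\bu^0,\quad u=|\bu|=\sqrt{w\rho},\quad U=u+u',\quad V=\sqrt{\rho_*}+\sqrt{\rho_*'},
\]
as well as
\[
Z=\int_{r\le1}\chi_*u^2(\delta\psi)^2\dd\Lambda,\qquad X=H_p^{1/2}(Z+H_p)^{1/2}.
\]
By Lemma~\ref{comp}, we have $\cE_z(\bu)\le C\jb zH_p$ and $\cE_z(\bu^0)\le C\jb z(J_0^f+J_0^g)$. For the third components, which have Lipschitz logarithms, these bounds follow from \eqref{rate}.

We use the identities $\delta(u\psi)=u\,\delta\psi+\psi'\delta u=u'\delta\psi+\psi\,\delta u$. Since $u\psi$ is a Lipschitz function of $\bu$, they show that $Z\le C_\e H_p$. Together with \eqref{rate} for the region $r>1$, they also give $\cN_t(u\psi)\le C(Z+H_p)$, where $\cN_t$ is the form associated with $f$. Applying Lemma~\ref{comp} to $u\psi$, we conclude that, for every $v_*$,
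\begin{equation}\label{dpsi}
\iint B\,U^2(\delta\psi)^2\dd\sigma\dd v\le C\jb{v_*}(Z+H_p).
\end{equation}
Put $\Theta=U|\delta\bu^0_*|+V|\delta\bu|+UV\sqrt{r\wedge1}$. By reversal, the preceding bounds and \eqref{rate} give $\int\Theta^2\dd\Lambda\le CH_p$ and $\int U^2V^2(\delta\psi)^2\dd\Lambda\le C(Z+H_p)$. Hence
\begin{equation}\label{Theta}
\int\big[UV\Theta\,|\delta\psi|+U^2V^2(r\wedge1)\big]\dd\Lambda\le CX .
\end{equation}

\emph{Step 2: the derivative of the cost.} When $r\le1$, the weights $w$ and $w'$ are comparable and $|\delta w|\le Crw$. For $k=f,g$, we thus have
\begin{equation}\label{dk}
w|\delta k|\le U|\delta\bu|+CrU^2,\qquad|\delta k_*|\le V|\delta\bu^0_*|\qquad\text{if }r\le1 .
\end{equation}
By \eqref{RA}, it follows that $w|R(k)|\le C\min(UV\Theta,U^2V^2)$ for $r\le1$. For $r>1$, we use $|R(k)|\le\rho\rho_*+\rho'\rho'_*$ and $w'\le w+w_*$, which give $\int_{r>1}(w+w')|R(k)|\dd\Lambda\le Cm_{p+1}(\rho)$. Altogether,
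\begin{equation}\label{dom}
\int|R(k)|\big(w|\delta\psi|+|\delta w|\big)\dd\Lambda\le CX .
\end{equation}

We apply the chain rule to $\int W\Phi_\e\dd v$, with $W=w\zeta(v/N)$ as before. The derivatives of $\Phi_\e$ in $h$ and $\rho$ are $\psi$ and $\e(1-\psi^2)/2$. We may let $N\to\infty$ by dominated convergence, thanks to \eqref{dom}, to $X\le C_\e H_p$ and to the uniform bound on $\delta W$. We then use the first identity in \eqref{split} for $r\le1$, and the average of the two identities for $r>1$. With $a=(a^f+a^g)/2$, we obtain by \eqref{ipp}
\[
\frac{\rm d}{{\rm d}t}\cC_{p,\e}=\lim_{n\to\infty}(I_1+I_2+I_3+I_4),
\]
where
\begin{align*}
I_1&=-\frac\e4\int\big(R(f)+R(g)\big)\,\delta\big(w(1-\psi^2)\big)\dd\Lambda_n,&
I_3&=\int_{r\le1}a^fh\,\delta(w\psi)\dd\Lambda_n,\\
I_2&=\int_{r>1}ah\,\big[\delta(w\psi)+\delta(w_*\psi_*)\big]\dd\Lambda_n,&
I_4&=\int_{r\le1}a^g_*h_*\,\delta(w\psi)\dd\Lambda_n .
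\end{align*}
These integrals converge absolutely, by \eqref{cv} and \eqref{ak}. By \eqref{dom}, we have $I_1\le C\e X$.

\emph{Step 3: long jumps.} We claim that
\begin{equation}\label{I2}
I_2\le Cm_{p+1}(\rho)(\e+Y_1)+C\ind{p=1}Y_{1+\gamma}.
\end{equation}
Since $\psi h\ge|h|-\e\rho$ and $0\le a\le\mu_*+\mu'\mu'_*$,
\[
I_2\le\int_{r>1}(\mu_*+\mu'\mu_*')\big[|h|(\delta w+\delta w_*+2w_*)+\e w\rho\big]\dd\Lambda .
\]
The term in $\e$ is bounded by \eqref{rate}. If $p=1$, then $\delta w+\delta w_*+2w_*\le4r+2(w_*\wedge w'_*)$, and \eqref{I2} follows from \eqref{rate} as well.

If $p=2$, then $\delta w+\delta w_*=0$, and \eqref{rate} controls the term $\mu_*w_*$. It also controls $\mu'\mu'_*w_*$ where $|v'_*|\ge r/4$, since $w_*\le25w'_*$ there. In the remaining region, $1<r\le|v-v'_*|\le|v|+r/4$, so that $|v|\ge3/4$ and $|v_*'|\le|v|/3$. Consequently
\[
|v'|\ge\tfrac12|v|,\qquad\tfrac23|v|\le|v-v_*|\le2|v|,\qquad1<r\le\theta|v|,\qquad w_*\le3r^2 .
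\]
We bound $\mu'_*$ by $1$ and use the second formula in \eqref{cv}. The integral of $B\mu'\mu'_*w_*$ in $(\sigma,v_*)$ over this region is at most
\[
C|v|^{2+\gamma}\int_{1/|v|}^\infty\theta^{-2-\nu}\dd\theta\int_{|y|\ge|v|/2}\mu(y)\dd y\le C|v|^{\gamma+\nu}m_3(\rho)\le C\jb vm_3(\rho).
\]
This proves \eqref{I2}.

\emph{Step 4: short common jumps.} We write $\delta(w\psi)=w\,\delta\psi+\psi'\delta w$. For $r\le1$, we have $|\delta w|\le Cr(\jb{v_*}\wedge\jb{v'_*})$; when $p=2$, this comes from $\delta w=-\delta w_*$. By \eqref{rate}, the term $\psi'\delta w$ contributes at most $CY_1$ to $I_3$.

Next, $h\,\delta\psi\le\e\rho\psi\,\delta\psi$. Indeed, $h=\e\rho\psi$ unless $\psi=\pm1$, and in that case $h-\e\rho\psi$ and $\delta\psi$ have opposite signs. Since $a^f\ge0$, formula \eqref{ipp} gives
\[
I_3\le-\frac\e2\int_{r\le1}\delta(a^fu^2\psi)\,\delta\psi\dd\Lambda_n+CY_1 .
\]
By \eqref{ak} and \eqref{dk},
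\[
\big|\delta(a^fu^2\psi)-\chi_*u^2\delta\psi\big|\le U^2|\delta f_*|+\chi_*|\delta(u^2)|\le CUV\Theta .
\]
With \eqref{Theta}, we arrive at
\begin{equation}\label{I3}
\limsup_{n\to\infty}I_3\le-\frac\e2Z+C\e X+CY_1 .
\end{equation}

\emph{Step 5: the mismatch.} We prove that $I_4\le CY_1X$. It is enough to fix $v_*=z$ and to show that
\begin{equation}\label{I4}
\Big|\iint_{r\le1}B_n\,a_*^g\,\delta(w\psi)\dd\sigma\dd v\Big|\le C\jb zX .
\end{equation}
Set $\phi_1=\sqrt{wg}\,(1-g)$ and $\phi_2=\sqrt{wg}$, so that $0\le\phi_i\le u$. By \eqref{ak} and \eqref{dk},
\[
\big|\ind{r\le1}a^g_*\,\delta(w\psi)-\phi_1\phi_2\,\delta\psi\big|\le U|\delta\bu||\delta\psi|+C(r\wedge1)U^2 .
\]
The integral of the right-hand side is at most $C\jb zX$, by \eqref{dpsi} and \eqref{rate}. We are left with
\[
\phi_1\phi_2\,\delta\psi=\phi_1\,\delta(\phi_2\psi)-\phi_1\psi\,\delta\phi_2-\phi_1\,\delta\psi\,\delta\phi_2 .
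\]
The last term is again bounded by $U|\delta\bu||\delta\psi|$. For $r\le1$, we have $\phi_2|\delta g|\le2\sqrt w\,|\delta\sqrt g|\le2|\delta\bu|+CrU$. Hence $|\delta\phi_i|\le C|\delta\bu|+C(r\wedge1)U$ for all $r$. Using \eqref{dpsi}, and \eqref{sing} with $p=1$ or $\gamma>0$, we get
\[
\cE^+_z(\phi_i)\le C\jb zH_p,\qquad\cE_z^+(\phi_i\psi)\le C\jb z(Z+H_p),\qquad i=1,2 .
\]
Lemma~\ref{sector} now bounds the integrals of the first two terms by $C\jb zX$, which proves \eqref{I4}.

Adding the four estimates, we find
\[
\frac{\rm d}{{\rm d}t}\cC_{p,\e}\le-\frac\e2Z+C(\e+Y_1)\big(H_p^{1/2}Z^{1/2}+H_p\big)+C\ind{p=1}Y_{1+\gamma},
\]
and we conclude by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, points (ii) and (iii)]
By the entropy inequality, the solutions under consideration satisfy \eqref{ND} for some $K$. For the sequence $g^j$, this holds uniformly for large $j$, by Fatou's lemma. Let $y_p(t)=\sup_{[0,t]}Y_p$, which is continuous.

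We let $\e$ increase with time. Fix $\eta\in(0,1]$ and $\kappa>0$, and subdivide an interval $[s,t]$ on which $H_p$ is integrable. On the piece $[t_{i-1},t_i]$, we apply Proposition~\ref{key} with $\e=\eta(y_1(t_i)+\kappa)$. Since $\Phi_0=|h|$ and $0\le\partial_\e\Phi_\e\le\rho/2$, the successive increases of $\e$ cost at most $C\eta(y_1(t)+\kappa)$ in total. Refining the subdivision and letting $\kappa\to0$, we obtain
\begin{equation}\label{gron}
Y_p(t)\le Y_p(s)+C\eta\,y_1(t)+\frac C\eta\int_s^ty_1H_p\dd\tau+C\ind{p=1}\int_s^tY_{1+\gamma}\dd\tau .
\end{equation}
Take $p=1$, $s=0$ and $\eta$ small. As $\int_0^TH_1\dd t\le C$ by Lemma~\ref{fish}, Gronwall's lemma gives
\begin{equation}\label{y1}
y_1(t)\le CY_1(0)+C\int_0^tY_{1+\gamma}\dd\tau .
\end{equation}
If $\gamma\le0$, then $Y_{1+\gamma}\le y_1$, so that $y_1(T)\le CY_1(0)$. This proves uniqueness and (iii) in this case.

If $\gamma>0$, then $Y_{1+\gamma}\le y_1^{1-\gamma}y_2^\gamma$. By \eqref{y1} and Young's inequality,
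\begin{equation}\label{y12}
y_1(t)\le CY_1(0)+Ct^{1/\gamma}y_2(t).
\end{equation}
We take $p=2$ and $s>0$ in \eqref{gron}. We bound $y_1$ by \eqref{y12} inside the integral and by $y_2$ outside, and we choose $\eta$ small. Lemmas~\ref{mom} and~\ref{fish} give $\int_0^Tt^{1/\gamma}H_2\dd t\le C$. Hence Gronwall's lemma yields
\begin{equation}\label{y2}
y_2(T)\le Cy_2(s)+CY_1(0)\int_s^TH_2\dd t\le Cy_2(s)+Cs^{-1/\gamma}Y_1(0).
\end{equation}
If $f_0=g_0$, letting $s\to0$ gives $f=g$. If the initial third moments are at most $K$, then $\int_0^TH_2\dd t\le C$, and letting $s\to0$ gives (iii).

It remains to prove continuous dependence. From $|h|=2h_+-h$ and the conservation laws, we have, for every $L$,
\[
Y_2(t)\le Y_2(0)+2LY_1(t)+2\int_{\jb v>L}\jb v^2f_t\dd v .
\]
The last term tends to $0$ as $L\to\infty$, uniformly in $t\le T$, because $f$ is continuous for the norm $m_2$. This settles the case $\gamma\le0$. If $\gamma>0$, we take $g=g^j$ and use \eqref{y12} to see that $\limsup_jy_2(s)$ tends to $0$ with $s$. We conclude by \eqref{y2}.
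\end{proof}

\section{Saturated initial data}\label{s5}

When $f_0$ is an indicator function, for instance that of two Fermi spheres, the function $\chi$ vanishes initially and the dissipation $Z$ is lost. Some regularity of the set compensates for this.

\begin{theorem}\label{sat}
Assume \eqref{H}. If $\Omega$ is a bounded set of finite perimeter, there is exactly one solution with initial datum $f_0=\mathbf 1_\Omega$.
\end{theorem}

\begin{proof}
Suppose first that $D(f_0)=0$. By Lu's classification of equilibria \cite{Lu01}, an admissible indicator function with $R=0$ almost everywhere is that of a ball. No other admissible function has the same mass, momentum and energy, so the solution is unique.

We now suppose that $D(f_0)>0$. Every solution satisfies $\int_0^sD(f_t)\dd t>0$ for $s>0$, since it would otherwise be constant on $[0,s]$, with $D(f_0)=0$. Thus $S(f_t)$ is bounded below for $t\ge s$. All moments are bounded on $[0,1]$, by Lemma~\ref{mom}. Finally $m_2(f_t-f_0)=2\int_\Omega\jb v^2(1-f_t)\dd v$, which tends to $0$ with $t$ by weak continuity. In the rest of the proof $t\le1$, and $C$ depends only on $B$ and $\Omega$.

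\emph{Step 1: another bound on $I_4$.} Take $p=2$ and set
\[
P(g)=\sup_{0<|y|\le1}|y|^{-1}\,m_2\big(g(\cdot+y)-g\big).
\]
For any $|\psi|\le1$ and for $r\le1$, \eqref{ak} gives $|a^g_*\delta(w\psi)-\delta(w\psi g(1-g))|\le Cw|\delta g|$. The integral of $B_n\delta(w\psi g(1-g))$ over $r\le1$ is at most $C\jb z^2$ in modulus, by \eqref{rate}, \eqref{canc} and \eqref{sing}. Using \eqref{mid} with $k=1$, we also have
\[
\iint_{r\le1}B\,w|\delta g|\dd\sigma\dd v\le C\jb z\int_{|y|\le1}\frac{m_3(g(\cdot+y)-g)}{|y|^{3+\nu}}\dd y\le C\jb z(1+P(g)).
\]
The last inequality follows from $m_3\le m_2^{1-1/l}m_{2+l}^{1/l}$, with $l$ so large that $1-1/l>\nu$. Hence
\begin{equation}\label{I4b}
I_4\le C(1+P(g))Y_2 .
\end{equation}

\emph{Step 2: a regular solution.} Let $g^n$ be the solution with kernel $B_n$ introduced in the appendix. Its moments are bounded uniformly in $n$, because the propagation in Lemma~\ref{mom} uses only the upper bound on $b$. We compare $g^n$ with its translate by $y$, $|y|\le1$, which solves the same equation. Thanks to the cutoff, we may take $\e=0$ and $\psi={\rm sgn}\,h$, so that $\dot Y_2=I_2+I_3+I_4$. Steps 3 and 4 in the proof of Proposition~\ref{key} give $I_2+I_3\le CY_2$.

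The crude bound $I_4\le C_nY_2$ shows that $P(g^n_t)\le e^{C_nt}P(f_0)<\infty$. By \eqref{I4b},
\[
P(g_t^n)\le P(f_0)+C\int_0^t\big(1+P(g^n_s)\big)P(g^n_s)\dd s .
\]
Thus $P(g_t^n)\le C$ on an interval $[0,t_0]$ independent of $n$. A limit $g$ of this sequence is a solution with the same bound.

\emph{Step 3: comparison.} Let $f$ be any solution starting from $f_0$, and let $0<s<t_0$. We repeat the proof of Proposition~\ref{key} on $[s,t_0]$ with $p=2$. We use \eqref{I4b} instead of Step 5, which was the only place where the sign of $\gamma$ mattered. The coefficients of $Y_1$ in \eqref{I2} and \eqref{I3} involve only moments. Therefore
\[
\frac{\rm d}{{\rm d}t}\cC_{2,\e}\le C_s\,\e H_2+CY_2\qquad\text{on }[s,t_0],
\]
where $H_2$ is integrable and $C$ does not depend on $s$. Letting $\e\to0$, we get $Y_2(t)\le CY_2(s)$. Letting $s\to0$, we get $f=g$ on $[0,t_0]$. After time $t_0$, the entropies are bounded below and Section~\ref{s4} applies.
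\end{proof}

\appendix
\section{Existence of solutions}

We prove the existence statement of Theorem~\ref{main}. If $D(f_0)=0$, the constant family is a solution, so we suppose that $D(f_0)>0$.

We use the following result of Lu \cite{Lu01}, see also \cite{AP,JW}. For a kernel $|v-v_*|^\gamma b$ with $-3<\gamma\le1$ and $b$ integrable on the sphere, every admissible datum generates a global admissible solution of the time-integrated equation. This solution conserves mass and energy and satisfies the entropy inequality with equality. Let $g^n$ be such a solution for the kernel $B_n$ and the datum $f_0$, and let $D_n$ be its entropy production.

By \eqref{rate}, the functions $t\mapsto\int\vp g_t^n\dd v$ are uniformly Lipschitz for each bounded Lipschitz $\vp$. Along a subsequence, $g^n_t$ thus converges weakly in $L^1$, for every $t$, to an admissible $g_t$ with $m_2(g_t)\le m_2(f_0)$.

We claim that $\liminf_nS(g_s^n)>0$ for every $s>0$. Otherwise $S(f_0)=0$ and, along a subsequence, $\int_0^sD_n\dd t\to0$. By \eqref{RD}, we then have $g_t=f_0$ for $t\le s$. Since $f_0$ is an indicator function, $m_0(g^n_t-f_0)=2\int f_0(1-g^n_t)\dd v\to0$. Fatou's lemma gives $D(f_0)=0$, a contradiction.

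On $[s,T]$, the bounds \eqref{ND2} therefore hold uniformly for large $n$. The proofs of \eqref{Hs} and \eqref{coer} apply to $B_n$, with $|\xi|^\nu$ replaced by $(|\xi|\wedge n)^\nu$. For each function $\zeta_j$ of the partition in Lemma~\ref{comp}, they give
\[
\int_s^T\!\!\int(|\xi|\wedge n)^\nu\,\big|\widehat{\zeta_jg_t^n}(\xi)\big|^2\dd\xi\dd t\le C_{s,j}.
\]
These Fourier transforms are uniformly bounded and converge pointwise. Hence $g^n\to g$ in $L^2_{\rm loc}$. By the energy bound, we may suppose that the convergence holds almost everywhere and that $m_1(g^n_t-g_t)\to0$ for almost every $t$.

The integrand in the weak formulation is bounded by $Cg^ng^n_*(r\wedge1)$, which converges in $L^1({\rm d}\Lambda\,{\rm d}t)$ on bounded time intervals, by \eqref{rate}. We can thus pass to the limit in the weak formulation. Finally, on admissible functions with bounded energy, $S$ is concave and continuous in $L^1$, so it is weakly upper semicontinuous. Together with Fatou's lemma for $D_n$, this gives the entropy inequality at every time. Hence $g$ is a solution. \qed

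\end{document}
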